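\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\cl{{\rm cl}}
\def\C{\mathcal{C}}
\def\M{\mathcal{M}}

\begin{document}

\title[One relation at a time]{The geometry of Hrushovski's strongly minimal sets, one relation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Evans and Ferreira that collapsing Hrushovski's construction to a strongly minimal set does not change its geometry. The proof also shows that no localization is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Evans and Ferreira's paper \cite{EF2}, which identifies the geometries of the strongly minimal sets constructed by Hrushovski in \cite{EH}. We first recall what is known, leaving the definitions to Section 2.

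Let $L$ be a relational language with all arities at least 3, and let $k(L)$ be the supremum of the arities. Hrushovski's predimension $\delta$ determines a class $\C_0(L)$ of finite structures, with generic structure $\M_0(L)$. Bounding the multiplicity of each minimally simply algebraic extension $Y \leq Z$ by a number $\mu(Y,Z)$ gives a subclass $\C_\mu(L)$ which, for suitable $\mu$, has a strongly minimal generic structure $\M_\mu(L)$. Each of these structures $\M$ has a geometry $G(\M)$, whose localization over $X$ is written $G_X(\M)$. The earlier results are as follows.

\begin{enumerate}
\item[(1)] Up to isomorphism, $G(\M_0(L))$ depends only on $k(L)$ and is unchanged by localizing over a finite set (\cite{EF1}, and Section 4 of \cite{EF2}).
\item[(2)] For a single ternary relation and suitable $\mu \geq 1$, the geometries $G(\M_\mu(L))$ and $G(\M_0(L))$ are isomorphic (Theorem 6.2.1 of Ferreira's thesis \cite{MF}, as reported in \cite{EF2}).
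\item[(3)] For general $L$, suppose that $\C_\mu(L)$ satisfies a specific form of Hrushovski's amalgamation lemma and that $\mu(Y,Z) \geq \min\{\delta(Y),2\}$ throughout. If $X \leq \M_\mu(L)$ is finite and has infinite closure, then $G_X(\M_\mu(L)) \cong G(\M_0(L))$. Hence the two geometries are locally isomorphic (Theorem 3.1 of \cite{EF2}).
\end{enumerate}

We prove (3) in a slightly stronger form:

\begin{enumerate}
\item[(4)] If $\C_\mu(L)$ is an amalgamation class and $\mu(Y,Z) \geq \min\{\delta(Y),2\}$ throughout, then $G_X(\M_\mu(L)) \cong G(\M_0(L))$ for every finite $X \leq \M_\mu(L)$, including $X = \emptyset$ (Theorem \ref{main}).
\end{enumerate}

The problem is to reproduce in $\C_\mu(L)$ the geometry of a given extension $A \leq B$ in $\C_0(L)$. Evans and Ferreira, who describe their method as simpler than that of \cite{MF}, build the whole extension at once. They treat old and new points by different constructions, both supported on a large supply of elements of the closure of $X$. They then compare predimensions of unions of dependence classes to identify the geometry, and check the bounds $\mu$ by a case analysis for each construction and again for the whole.

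Here we add the relations of $B$ one at a time. The effect of one relation on the geometry is given by a one-line formula. To respect $\mu$, we attach the new relation to the ends of two long paths. A forbidden configuration would contain several disjoint copies of some extension, one of which must contain both paths, and this leaves no room for a second copy.

Several ingredients come from \cite{EF2}: the back-and-forth criterion (Lemma \ref{bf}), the observation about degrees (Lemma \ref{deg}), the idea of moving a relation onto interdependent elements of small degree, and the use of paths of relations with a common $(n-2)$-set. We prove everything that we use from there. The formula in Lemma \ref{add} is the principal truncation of matroid theory. Building matroids by such steps goes back at least to Dowling and Kelly \cite{DK}, and Evans \cite{DE} explains how the relevant matroids arise from predimensions. Mermelstein \cite{OM} also adds relations one at a time, in order to represent flat pregeometries by hypergraphs; the bounds $\mu$ play no part there.

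\section{Hrushovski's constructions}

We use the notation of \cite{EF2}. Facts stated without proof in this section are the standard properties of the construction, for which see \cite{EH} or \cite{FW}.

\subsection{Predimension and geometries}

Fix a non-empty language $L = \{R_i : i \in I\}$, where $R_i$ has arity $n_i \geq 3$ and each arity occurs finitely often. We drop $L$ from the notation. In a structure $A$, the symbol $R_i$ is interpreted as a set $R_i^A$ of $n_i$-element subsets. These subsets, each labelled by its symbol, are the \textit{relations} of $A$. The \textit{degree} of an element in $A$ is the number of relations of $A$ containing it. Subsets are regarded as induced substructures.

For finite $A$ put $\delta(A) = |A| - \sum_i |R_i^A|$. This function is submodular:
\[ \delta(A \cup A') \leq \delta(A) + \delta(A') - \delta(A \cap A'). \]
Let $\C_0$ be the class of finite structures all of whose subsets have $\delta \geq 0$. Suppose that all finite subsets of $B$ are in $\C_0$. For finite $A \subseteq B$ define
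\[ d_B(A) = \min\{\delta(U) : A \subseteq U \subseteq B,\ U \mbox{ finite}\}, \]
and put $d_B(T/A) = d_B(T \cup A) - d_B(A)$. Then $d_B$ is the dimension function of a pregeometry on $B$, whose closure operation we denote by $\cl_B$. We call $A$ \textit{self-sufficient} in $B$, and write $A \leq B$, if $d_B(A) = \delta(A)$. This relation is transitive, and if $A \leq B$ then $d_A$ and $d_B$ agree on subsets of $A$. Finite closed sets are self-sufficient.

For finite $X \leq B$, the \textit{points} of the geometry $G_X(B)$ are the sets $\cl_B(X \cup \{b\}) \setminus \cl_B(X)$ with $b \notin \cl_B(X)$. The dimension of a set of points is the value of $d_B(\cdot/X)$ on a set of representatives. We write $G(B)$ for $G_\emptyset(B)$. If $X \leq A \leq B$, we identify $G_X(A)$ with the subgeometry of $G_X(B)$ formed by the points which meet $A$.

If $\rho$ is an $n_i$-subset of $C$ not in $R_i^C$, then $C + \rho$ denotes the structure obtained by adding $\rho$ to $R_i^C$.

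\begin{lem}\label{add}
Let $X \leq C \in \C_0$ and $B = C + \rho$, where $\rho \not\subseteq X$. Then $X \leq B \in \C_0$ if and only if $d_C(\rho/X) \geq 1$. In that case, for all $T \subseteq C$,
\[ d_B(T/X) = \min\{\, d_C(T/X),\ d_C(T \cup \rho/X) - 1 \,\}. \tag{$\dagger$} \]
If $d_C(\rho/X) \geq 3$, then $G_X(B)$ and $G_X(C)$ have the same points.
\end{lem}

\begin{proof}
Adding $\rho$ lowers $\delta(U)$ by 1 if $\rho \subseteq U$, and leaves it unchanged otherwise. Minimizing over $U \supseteq T$ gives
\[ d_B(T) = \min\{d_C(T),\ d_C(T \cup \rho) - 1\}. \]
The cases $T = X$ and $T = \emptyset$ give the equivalence, and replacing $T$ by $T \cup X$ gives $(\dagger)$. If $d_C(\rho/X) \geq 3$, then $(\dagger)$ shows that $d_B(T/X) = d_C(T/X)$ whenever $|T| \leq 2$, and these values determine the points.
\end{proof}

\subsection{Bounding multiplicities}

A proper extension $Y \leq Z$ in $\C_0$ is \textit{simply algebraic} if $\delta(Z) = \delta(Y)$ and every set strictly between $Y$ and $Z$ has larger predimension. It is \textit{minimally simply algebraic} (msa) if, in addition, there is no proper subset $Y'$ of $Y$ over which $Y' \cup (Z \setminus Y)$ is simply algebraic.

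Let $\mu$ assign a value in $\{0,1,2,\ldots,\infty\}$ to each isomorphism type of msa extension. An \textit{excess} in a structure consists of subsets $Y, Z_0, \ldots, Z_m$ such that $Y \leq Z_0$ is msa, $m = \mu(Y,Z_0)$ is finite, the $Z_l$ are isomorphic over $Y$, and the sets $Z_l \setminus Y$ are pairwise disjoint. The class $\C_\mu$ consists of the members of $\C_0$ which contain no excess. Since we allow the value $\infty$, the class $\C_0$ is itself of this form, with $\mu \equiv \infty$.

\begin{lem}\label{deg}
Let $Y, Z_0, \ldots, Z_m$ be an excess.
\begin{enumerate}
\item[(i)] Each $y \in Y$ has degree at least $m+1$ in $Z_0 \cup \dots \cup Z_m$.
\item[(ii)] If $|Z_l \setminus Y| \geq 2$, then each $z \in Z_l \setminus Y$ has degree at least $2$ in $Z_l$.
\item[(iii)] If $|Z_l \setminus Y| = 1$, then the set $Z_l$ is a relation.
\end{enumerate}
\end{lem}

\begin{proof}
Each $y \in Y$ lies in a relation of $Z_l$ which meets $Z_l \setminus Y$. Otherwise, deleting $y$ from $Y$ would change none of the numbers $\delta(Y \cup U) - \delta(Y)$ for $U \subseteq Z_l \setminus Y$, contrary to minimality. This gives (i). It also gives (iii), as in that case exactly one relation of $Z_l$ meets $Z_l \setminus Y$. For (ii), if $z$ has degree at most 1 in $Z_l$ then $\delta(Z_l \setminus \{z\}) \leq \delta(Z_l) = \delta(Y)$, so $Z_l \setminus \{z\} = Y$.
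\end{proof}

In particular, an excess contains no element of degree 0.

\subsection{Generic structures and back-and-forth}

We call $(\C_\mu, \leq)$ an \textit{amalgamation class} if, whenever $A \leq B_1$ and $A \leq B_2$ in $\C_\mu$, there are self-sufficient embeddings of $B_1$ and $B_2$ into a member of $\C_\mu$ which agree on $A$. This holds for $\C_0$. An amalgamation class has a countable \textit{generic structure} $\M_\mu$, characterized by two properties.
\begin{enumerate}
\item[(G1)] It is the union of a $\leq$-chain of members of $\C_\mu$.
\item[(G2)] If $A \leq \M_\mu$ and $A \leq B \in \C_\mu$, then $B$ embeds over $A$ as a self-sufficient subset of $\M_\mu$.
\end{enumerate}
The generic structure of $\C_0$ is denoted by $\M_0$. Consider the following property of the class $\C_\mu$.
\begin{enumerate}
\item[($*$)] Whenever $W \leq A \leq B \in \C_0$ and $X \leq A' \in \C_\mu$, every isomorphism $f : G_W(A) \to G_X(A')$ extends to an isomorphism $G_W(B) \to G_X(B')$ for some $B'$ with $A' \leq B' \in \C_\mu$.
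\end{enumerate}

\begin{lem}\label{bf}
If $\C_\mu$ is an amalgamation class and both $\C_\mu$ and $\C_0$ satisfy $(*)$, then $G_X(\M_\mu) \cong G(\M_0)$ for every finite $X \leq \M_\mu$.
\end{lem}

\begin{proof}
Consider the isomorphisms $G(A) \to G_X(A')$, where $A \leq \M_0$ and $X \leq A' \leq \M_\mu$ are finite. The empty map $G(\emptyset) \to G_X(X)$ is one. By $(*)$ and (G2) for $\C_\mu$, each of them extends to another whose domain contains any given point of $G(\M_0)$. Applying $(*)$ and (G2) for $\C_0$ to the inverse does the same for the range. As both geometries are countable, the union of a suitable chain of these maps is an isomorphism.
\end{proof}

\section{Isomorphism of the collapsed and uncollapsed geometries}

\begin{thm}\label{main}
Suppose that $(\C_\mu, \leq)$ is an amalgamation class and that $\mu(Y,Z) \geq \min\{\delta(Y), 2\}$ for every msa extension $Y \leq Z$. Then $G_X(\M_\mu) \cong G(\M_0)$ for every finite $X \leq \M_\mu$. In particular, $G(\M_\mu) \cong G(\M_0)$.
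\end{thm}

\begin{proof}
The hypotheses also hold for $\mu \equiv \infty$. So by Lemma \ref{bf}, it is enough to deduce from them that $\C_\mu$ satisfies $(*)$. Write $\M = \M_\mu$.

\medskip

\noindent\textit{Step 1:\/} A path inside each point.

Fix a symbol of $L$, of arity $n$ say. Let $H$ consist of an $(n-2)$-set $s$ and further elements $x_1, x_2, \ldots$, and for $k \geq 3$ put $H_k = s \cup \{x_1, \ldots, x_k\}$. The relations of $H$, all with the chosen symbol, are
\[ s \cup \{x_j, x_{j+1}\} \quad (j \geq 1) \qquad \mbox{and} \qquad H_3 \setminus \{y\} \quad (y \in s). \]
Thus $H_3$ has $n+1$ elements and $n$ relations, and each later $x_j$ brings one more relation. So $\delta(H_k) = 1$. Every non-empty subset of $H_k$ has $\delta \geq 1$: a proper subset of $H_3$ contains at most one relation, and each later element brings at most one, which requires some earlier elements. Hence $\{x_1\} \leq H_3 \leq H_4 \leq \cdots$ in $\C_0$.

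\smallskip

\noindent\textit{Claim 1:\/} $H_k \in \C_\mu$.

\smallskip

Suppose $Y, Z_0, \ldots, Z_m$ is an excess in $H_k$, with union $U$. As $\delta(Y) = \delta(Z_0) \geq 1$, we have $m \geq 1$. If $|Z_0 \setminus Y| = 1$, then $Y$ is an $(n-1)$-set by Lemma \ref{deg}(iii), so $\delta(Y) = n-1 \geq 2$ and $m \geq 2$. But by inspection no $(n-1)$-set lies in three relations of $H$. So $|Z_0 \setminus Y| \geq 2$, and by Lemma \ref{deg} every element of $U$ has degree at least 2 in $U$. Considering the last $x_j$ in $U$, we see that $U \subseteq H_3$. However, $Z_0$ contains a relation, so $|U| \geq |Z_0| + |Z_1 \setminus Y| \geq n+2$, a contradiction. \hfill$\Box_{Claim}$

\smallskip

If $a \in \M \setminus \cl_\M(\emptyset)$ then $\{a\} \leq \M$. By repeated use of (G2), there is a copy $H^a$ of $H$ in $\M$ with $x_1^a = a$ and $H^a_k \leq \M$ for all $k$. Every element of $H^a$ has the same closure as $a$.

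\medskip

\noindent\textit{Step 2:\/} Adding one relation.

\smallskip

\noindent\textit{Claim 2:\/} Let $C \in \C_\mu$, let $S \subseteq C$ be independent, and suppose $3 \leq |S| \leq n_i$. Then there are $D$ with $C \leq D \in \C_\mu$ and an $n_i$-set $\sigma \subseteq D$, not in $R_i^D$, such that:
\begin{enumerate}
\item[(a)] each element of $D$ has the same closure as some element of $C$;
\item[(b)] $\cl_D(\sigma) = \cl_D(S)$;
\item[(c)] $D + \sigma \in \C_\mu$.
\end{enumerate}

\smallskip

By (G2) we may assume that $C \leq \M$. Pick distinct $a, b \in S$. They are independent, so $H^a$ and $H^b$ are disjoint. Choose $k \geq n_i$ so large that $C$ meets $H^a \cup H^b$ only inside $H^a_k \cup H^b_k$, and put
\[ E = C \cup H^a_k \cup H^b_k, \qquad N = |E|, \qquad T = \{x^a_j, x^b_j : k < j \leq k+N\}. \]
Let $D$ be the disjoint union $E \cup T$, as a substructure of $\M$. Then $D \in \C_\mu$.

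Each of $H^a_k$ and $H^b_k$ has predimension 1 and meets $C$ in a set of predimension at least 1, so submodularity gives $\delta(E) \leq \delta(C)$. Each $x_j^c \in T$ brings the relation $s^c \cup \{x^c_{j-1}, x^c_j\}$, so $\delta(D) \leq \delta(E)$. As $C \leq \M$, both inequalities are equalities. Therefore $C \leq D \leq \M$, and these are the only relations of $D$ which meet $T$.

Form $\sigma$ from $S$ by replacing $a$ and $b$ with $x^a_{k+N}$ and $x^b_{k+N}$, and then adjoining $n_i - |S|$ elements of $H^a_k$. No relation of $D$ contains both $x^a_{k+N}$ and $x^b_{k+N}$, so $\sigma \notin R_i^D$. Properties (a) and (b) hold by Step 1. By Lemma \ref{add}, $D + \sigma \in \C_0$ and $d_{D+\sigma}(\sigma) = |S| - 1 \geq 2$. Every element of $T$ has degree exactly 2 in $D + \sigma$.

Suppose $Y, Z_0, \ldots, Z_m$ is an excess in $D + \sigma$. It is not an excess in $D$, so we may assume that $\sigma \subseteq Z_0$. Then $\delta(Y) = \delta(Z_0) \geq 2$, so $m \geq 2$, and Lemma \ref{deg}(i) gives $Y \cap T = \emptyset$. In particular, $Z_0 \setminus Y$ contains both $x^a_{k+N}$ and $x^b_{k+N}$, so Lemma \ref{deg}(ii) applies. Thus if $x^c_j \in T$ lies in $Z_0$, then so do both of its relations, and hence so does $x^c_{j-1}$. It follows that $T \subseteq Z_0 \setminus Y$. But then $Z_1 \setminus Y \subseteq E$, and
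\[ 2N = |T| \leq |Z_0 \setminus Y| = |Z_1 \setminus Y| \leq |E| = N, \]
which is absurd. \hfill$\Box_{Claim}$

\medskip

\noindent\textit{Step 3:\/} Proof of $(*)$.

Fix $W$, $A$, $X$, $A'$ and $f$ as in $(*)$. We use induction on the number of relations of $B$.

\smallskip

\noindent\textit{Case 1:\/} Every relation $\rho \not\subseteq A$ of $B$ has $d_B(\rho/W) \leq 1$.

Let $K = \cl_B(W)$, let $P_1, \ldots, P_t$ be the points of $G_W(B)$ which do not meet $A$, and put $B_0 = B \setminus (P_1 \cup \dots \cup P_t)$. A relation which meets $P_j$ is not contained in $A$, so it lies in $K \cup P_j$. As $K$ and $K \cup P_j$ are closed, their predimensions are their dimensions. Using $A \leq B$, we get
\[ \delta(B) = \delta(B_0) + \sum_{j=1}^t \big(\delta(K \cup P_j) - \delta(K)\big) = \delta(B_0) + t \geq \delta(A) + t. \]
So $d_B(B/A) \geq t$, which means that $P_1, \ldots, P_t$ are independent over $A$. Let $B'$ consist of $A'$ and $t$ new elements of degree 0. Then $A' \leq B'$, and $B' \in \C_\mu$ by Lemma \ref{deg}. Extend $f$ by sending $P_1, \ldots, P_t$ to the $t$ new points.

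\smallskip

\noindent\textit{Case 2:\/} Some relation $\rho \not\subseteq A$ of $B$ has $d_B(\rho/W) \geq 2$.

Say $\rho \in R_i^B$, and write $B = C + \rho$. Then $A \leq C \in \C_0$. Lemma \ref{add}, applied over $A$ and over $W$, gives
\[ d_C(\rho/A) \geq 1 \qquad \mbox{and} \qquad d_C(\rho/W) = d_B(\rho/W) + 1 \geq 3. \]
By induction, $f$ extends to an isomorphism $g : G_W(C) \to G_X(C')$ with $A' \leq C' \in \C_\mu$. Let $F$ be the closed subset of $G_W(C)$ spanned by $\rho$, and let $S \subseteq C'$ be a set of representatives for a basis of $g(F)$. Then $S$ is independent and $3 \leq |S| \leq n_i$. Apply Claim 2 to $C'$ and $S$ to obtain $D$ and $\sigma$, and put $B' = D + \sigma \in \C_\mu$.

By (a) we have $G_X(D) = G_X(C')$, and by (b) the set $\sigma$ spans $g(F)$. Since $g$ extends $f$, it follows that
\[ d_D(\sigma/A') = d_C(\rho/A) \geq 1 \qquad \mbox{and} \qquad d_D(\sigma/X) = d_C(\rho/W) \geq 3. \]
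Now use Lemma \ref{add} again. The first inequality gives $A' \leq B'$. Moreover, $G_W(B)$ has the same points as $G_W(C)$, and $G_X(B')$ has the same points as $G_X(D)$. The new dimension functions are obtained from the old ones by the same formula $(\dagger)$, using $F$ on one side and $g(F)$ on the other. So $g$ is also an isomorphism $G_W(B) \to G_X(B')$, as required.
\end{proof}

\section{Further isomorphisms}

The same argument allows a change of language, and so recovers the isomorphisms in (1) of the Introduction.

\begin{thm}
Let $L$ and $L'$ be languages as in Section 2 with $k(L) = k(L')$. Suppose that $\mu$ and $\mu'$, possibly $\equiv \infty$, satisfy the hypotheses of Theorem \ref{main} for $L$ and $L'$ respectively. Then $G_X(\M_\mu(L)) \cong G_W(\M_{\mu'}(L'))$ for all finite self-sufficient subsets $X$ and $W$ of the respective structures.
\end{thm}

\begin{proof}
In Step 3, the symbol of $\rho$ served only to provide a symbol of arity at least $|\rho|$ for Claim 2. As $k(L) = k(L')$, either language has such a symbol for every relation of the other. So $(*)$ holds with $W$, $A$, $B$ in one language and $X$, $A'$, $B'$ in the other. Now argue as in Lemma \ref{bf}, starting from the empty map $G_W(W) \to G_X(X)$.
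\end{proof}

\begin{rem}\rm
Like \cite{EF2}, we need $\mu(Y,Z) \geq 2$ when $\delta(Y) \geq 2$, so we do not recover the whole of (2). Nor do we treat the variant constructions considered in Section 4.1 of \cite{EF2}: in those, any two elements are independent, so the structures $H_k$ are not available.
\end{rem}

\end{document}
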